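\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textit{(\roman*)},ref=\textit{(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Dh}{\widehat{\mathcal D}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathrm E}
\newcommand{\an}{\mathrm{an}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\avol}{\operatorname{\widehat{vol}}}
\newcommand{\adeg}{\operatorname{\widehat{deg}}}
\newcommand{\adiv}{\operatorname{\widehat{div}}}
\newcommand{\mumin}{\widehat\mu_{\min}}
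\newcommand{\muasy}{\widehat\mu_{\min}^{\mathrm{asy}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{art}[theorem]{}

\begin{document}

\title[Heights without a reference metric]{Heights and arithmetic intersection numbers without a reference metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Gubler defined the height of a variety over an adelic curve for a relatively nef compactified metric, provided that the underlying compactified line bundle also has an arithmetically nef metric. We remove this hypothesis. The resulting height is a polynomial on every convex cone which contains a big divisor and on which the height is finite. This leads to new mixed arithmetic intersection numbers. We also show that, unlike the height, the mixed numbers cannot be extended to the whole relatively nef cone.
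\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The height of a projective variety is the top self-intersection number of a metrized line bundle. Natural metrics on families and moduli spaces degenerate along the boundary, and a series of works has enlarged the class of metrics for which this number makes sense.

\subsection{Heights for singular metrics}
Yuan and Zhang \cite{YZ} constructed intersection numbers for limits of arithmetically nef line bundles on compactifications of a quasi-projective variety, and for differences of such limits. Burgos and Kramer \cite{BK} reached more singular archimedean metrics by adding the relative energy of Darvas, Di Nezza and Lu \cite{DDL}. Cai and Gubler \cite{CG} carried out both constructions over the adelic curves of Chen and Moriwaki \cite{CM20}, with singularities at all places. Their main theorem \cite[Theorem~11.3]{CG} gives heights and mixed intersection numbers in $\R\cup\{-\infty\}$ for relatively nef compactified metrics, \emph{provided that each underlying compactified line bundle also has an arithmetically nef metric}. This reference metric is part of the definition: the height is the height of the reference metric plus an energy.

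Biswas and Cai \cite{BiC} attached a concave transform to every compactified metrized divisor with big geometric part. Over number fields and function fields, they proved that its integral is the height, again assuming a reference metric. In the toric case, where canonical metrics are available, heights for singular metrics were studied by Peralta Alvarez \cite{Per} and Otte \cite{Ott}.

The hypothesis is a real restriction. Example~\ref{ex} gives a big compactified divisor on an open subset of $\mathbb P^2_\Q$ which has a relatively nef metric, but no arithmetically integrable metric at all. The goal of this paper is to decide whether the hypothesis can be removed. The answer is yes for heights and no for mixed intersection numbers.

\subsection{Notation and terminology}\label{notation}
We use the setting of \cite{CG}. Thus $S=(K,\Omega,\mathcal A,\nu)$ is a proper adelic curve with normalized archimedean absolute values and $\nu(\mathcal A)\not\subset\{0,\infty\}$, and either $K$ is countable or $\mathcal A$ is discrete. For uncountable $K$, we consider only algebraic extensions of finite separable degree and give them the discrete $\sigma$-algebra, so that the last assumption persists. Let $U$ be a geometrically integral variety over $K$ of dimension $d\ge1$.

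A compactified $S$-metrized divisor is written $\ov D=(D,g)$, where $D$ is the compactified geometric divisor. After shrinking $U$, it is \emph{relatively nef} if and only if
\begin{equation}\label{bdry}
-\eps_n\ov B\le \ov D_n-\ov D\le\eps_n\ov B,\qquad \eps_n\to0,
\end{equation}
for semipositive adelic divisors $\ov D_n$ on projective compactifications of $U$ and a boundary divisor $\ov B$, which we may take $S$-ample \cite[Remarks~7.3 and~10.4]{CG}. It is \emph{arithmetically nef} if the $\ov D_n$ can be chosen \emph{$S$-nef}, which means semipositive and in the closure of the $S$-ample cone. Differences of arithmetically nef divisors are \emph{arithmetically integrable}. We write $[g']\le[g]$ if $g'\le g+c$ for an integrable function $c$ on $\Omega$. For relatively nef $\ov D_j=(D_j,g_j)$ and $\ov D{}'_j=(D_j,g_j')$ with $[g_j']\le[g_j]$, the \emph{mixed relative energy} is
\[
\En(\mathbf g,\mathbf g')=\sum_{j=0}^d\int_\Omega\int_{U_\omega^\an}(g_j'-g_j)\bigwedge_{i<j}c_1(\ov D{}'_i)\wedge\bigwedge_{i>j}c_1(\ov D_i)\;\nu(d\omega)\in\R\cup\{-\infty\}.
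\]
We write $\En(g,g')$ in the unmixed case.

Fix an algebraic closure of $K(U)$. A \emph{cover} of $U$ is a normal projective geometrically integral variety $X$ over a perfect algebraic extension $K'$ of $K$, whose function field is a finite extension of $K'(U)$ inside this closure. Covers form a directed system. \emph{Intersection numbers, heights and volumes on $X$ are always divided by $[K'(X):K'(U)]$}, which makes them invariant under pull-back. Let $\Dh$ be the direct limit of the spaces spanned by the relatively nef compactified divisors on dense open subsets of covers. It is ordered by comparing Green functions. By an \emph{adelic divisor} we mean an element of $\Dh$ given by an integrable adelic divisor, in the sense of Chen and Moriwaki, on a cover. Let $\Pc$ be the cone of semipositive adelic divisors $\ov P$ with $P$ semiample.

Fix $\one=(0,c_0)$ with $c_0\ge0$ and $\int c_0\,d\nu=1$, and put $\ov D(t)=\ov D+t\one$ for $t\in\R$. We call $\adiv(f)+(0,c)$ \emph{trivial} if $f$ is a $\Q$-rational function on a cover and $\int c\,d\nu=0$. We write $\ov D\preceq\ov E$ if $\ov D\le\ov E+\ov T$ for a trivial $\ov T$. Fix an $S$-ample divisor $\ov H\ge\one$ on a cover. We write $\ov D_n\to\ov D$ if $\pm(\ov D_n-\ov D)\preceq\eps_n\ov H$ with $\eps_n\to0$. By Lemma~\ref{approx}, this does not depend on $\ov H$ and follows from \eqref{bdry}.

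\subsection{Main results}
For any relatively nef $\ov D$, we define the \emph{height} by approximation from above:
\begin{equation}\label{defh}
h(\ov D)\coloneqq\lim_{\eps\downarrow0}\ \sup\bigl\{\ov E{}^{d+1}\bigm|\ov E\in\Pc,\ \ov D\preceq\ov E\preceq\ov D+\eps\ov H\bigr\}.
\end{equation}

\begin{theointro}\label{A}
For every relatively nef compactified $S$-metrized divisor $\ov D=(D,g)$ on $U$, the height $h(\ov D)$ lies in $\R\cup\{-\infty\}$ and depends only on the isometry class of $\OO_U(\ov D)$. It has the following properties.
\begin{enumerate}
\item\label{A1} If $\ov D$ is arithmetically integrable, then $h(\ov D)$ is the intersection number $\ov D{}^{d+1}$ of \cite[Theorem~7.22]{CG}.
\item\label{A2} If $(D,g')$ is relatively nef and $[g']\le[g]$, then $h(D,g')=h(D,g)+\En(g,g')$.
\item\label{A3} For a morphism $\varphi\colon U'\to U$ of $d$-dimensional varieties, we have $h(\varphi^*\ov D)=\deg(\varphi)h(\ov D)$. The right side is $0$ if $\varphi$ is not dominant.
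\item\label{A4} The height is invariant under algebraic base change.
\item\label{A5} If $\ov D_n\in\Dh$ are relatively nef with $\ov D\preceq\ov D_n$ and $\ov D_n\to\ov D$, then $\limsup_n h(\ov D_n)\le h(\ov D)$.
\end{enumerate}
Moreover, $h$ is the smallest function with these properties.
\end{theointro}

By \ref{A1} and \ref{A2}, we recover the height of Cai and Gubler whenever they define one. If $D^d>0$, then Theorem~\ref{formula} computes $h(\ov D)$ by an integral, which is the counterpart of the integral of the concave transform in \cite{BoC,BiC}. If $D^d=0$, then $h(\ov D)$ is non-positive and independent of the metric.

Definition \eqref{defh} does not suggest any multilinearity. Our second result shows that finiteness of the height is enough for it.

\begin{theointro}\label{B}
Let $\Cc$ be a convex cone of relatively nef compactified $S$-metrized divisors on dense open subsets of $U$. Assume that $h$ is finite on $\Cc$ and that $D^d>0$ for some $\ov D\in\Cc$.
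\begin{enumerate}
\item\label{B1} There is a unique symmetric $(d+1)$-linear form on $\Cc-\Cc$ such that $\ov D{}^{d+1}=h(\ov D)$ for every relatively nef $\ov D\in\Cc-\Cc$.
\item\label{B2} Let $\Cc^\sharp$ be the cone of all relatively nef $(D,g)$ such that $D$ underlies an element of $\Cc$. The pairing on $\Cc$ extends uniquely to a symmetric multilinear pairing $(\Cc^\sharp)^{d+1}\to\R\cup\{-\infty\}$ such that
\begin{equation}\label{mixed}
(D_0,g_0')\cdots(D_d,g_d')=(D_0,g_0)\cdots(D_d,g_d)+\En(\mathbf g,\mathbf g')
\end{equation}
whenever $[g_j']\le[g_j]$ for all $j$. Its values do not depend on $\Cc$. They are invariant under algebraic base change and satisfy the projection formula for dominant morphisms of $d$-dimensional varieties.
\end{enumerate}
\end{theointro}

For the arithmetically nef cone, we get the pairings of \cite[Theorems~7.22 and~11.3]{CG} on the cycle $U$. Example~\ref{ex} gives a cone with a strictly larger $\Cc^\sharp$. One would like to have a pairing on the whole relatively nef cone, but this is impossible, even without asking for any continuity. As usual, a multilinear pairing vanishes if one of its entries is $0$.

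\begin{theointro}\label{C}
Let either $K=\Q$ and $d=3$, or let $K$ be the function field of $y^2=x^3-x$ over $\mathbb F_3$ and $d=2$. Then there is no way to define symmetric multilinear intersection numbers in $\R\cup\{-\infty\}$, for all isometry classes of relatively nef compactified $S$-metrized line bundles on all $d$-dimensional varieties over $K$, which
\begin{enumerate}
\item\label{C1} agree with the usual numbers on arithmetically nef line bundles,
\item\label{C2} satisfy the energy formula \eqref{mixed}, and
\item\label{C3} satisfy the projection formula for dominant morphisms.
\end{enumerate}
\end{theointro}

We do not know whether Theorem~\ref{C} holds for surfaces over a number field, or whether Theorem~\ref{B} holds for cones without a big divisor.

Sections~\ref{sec:approx}--\ref{sec:height} treat big divisors by exhausting them from below. This is modeled on the cut-off argument for finite energy classes \cite{GZ} and on arithmetic Fujita approximation \cite{Che,BoC,CM24,Liu}. The main step is Proposition~\ref{comparison}, which compares the height of a difference $\ov Q-\ov R$ with that of any divisor above it. It gives Theorem~\ref{B} and Theorem~\ref{A}\ref{A1}, also for divisors which are not big. Estimating quotients of spaces of sections for such a purpose goes back to Yuan's arithmetic Siu inequality \cite{Yua}. Section~\ref{sec:examples} contains the example and the proof of Theorem~\ref{C}.

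\section{Approximation by semipositive divisors}\label{sec:approx}

In this section, we collect the properties of the cone $\Pc$ which we need. Scalars multiplying divisors are rational unless we say otherwise.

\begin{art}\label{facts}
We recall some facts from \cite[6.30--6.38]{CG}. The $S$-nef divisors form a cone which is stable under pull-back and under adding trivial elements. Their intersection numbers are non-negative, also if one factor is replaced by an effective adelic divisor. For $\ov P\in\Pc$, the twist $\ov P(t)$ is $S$-nef for large $t$. If $P$ is ample, then the asymptotic minimal slope $\muasy(\ov P)$ is the infimum of the normalized heights of all subvarieties. In this case, $\ov P$ is $S$-nef if and only if $\muasy(\ov P)\ge0$, and $S$-ample if and only if $\muasy(\ov P)>0$.

Every cover has an $S$-ample divisor $\ov A\ge0$. Adding $\delta\ov A$ with small $\delta>0$ is called \emph{perturbing}. It turns a semipositive adelic divisor into an element of $\Pc$ with ample geometric part \cite[Remark~6.21]{CG}, and an $S$-nef divisor into an $S$-ample one.

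The inequality $\ov D\le\ov E$ implies $D\le E$, in the sense of coefficients at all prime divisors of all covers, by \cite[Lemma~6.16]{CG} and approximation. Geometric intersection numbers of nef compactified divisors are monotone for this order. The function $\vol^{1/d}$ is superadditive on big divisors \cite[Corollary~4.12]{LM}. By passing to the limit, $(D^d)^{1/d}$ is superadditive on nef compactified divisors.
\end{art}

\begin{lemma}\label{approx}
Every $\ov E\in\Dh$ satisfies $\ov E\preceq C\ov H$ for some $C>0$. For a relatively nef $\ov D$, the following hold.
\begin{enumerate}
\item\label{ap1} There are $\ov E_n\in\Pc$ with $\ov E_n\ge\ov D$ and $\ov E_n\to\ov D$. If $\ov D$ is arithmetically nef, they can be chosen $S$-nef with $\ov E{}_n^{d+1}\to\ov D{}^{d+1}$.
\item\label{ap2} If $D^d>0$, then $\delta\ov H\preceq\ov D(t_0)$ for some $\delta>0$ and $t_0\in\R$. Hence for every sequence $\ov D_n\to\ov D$, there are $\delta_n\to0$ with
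\begin{equation}\label{sandwich}
(1-\delta_n)\ov D(t_0)\preceq\ov D_n(t_0)\preceq(1+\delta_n)\ov D(t_0).
\end{equation}
In this case, there are $\ov F_n\in\Pc$ with $\ov F_n\le\ov D$ and $\ov F_n\to\ov D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ov F$ is an adelic divisor with $F$ big, then $0\preceq\ov F(t)$ for large $t$. Indeed, $F$ is $\Q$-linearly equivalent to an effective divisor, whose Green function has an integrable lower bound \cite[Lemma~6.17]{CG}. To prove the first claim, we may enlarge $\ov E$ to an adelic divisor. We then take $\ov F=C\ov H-\ov E$ and use $\one\le\ov H$.

For \ref{ap1}, perturb the divisors $\ov D_n+\eps_n\ov B$ from \eqref{bdry} by sufficiently small amounts. If $D^d>0$, then Siu's inequality \cite[Theorem~2.2.15]{Laz} shows that $D_n-\eps_nB-\delta H$ is big for some large $n$ and small $\delta$. As $\ov D_n-\eps_n\ov B\le\ov D$, we get $\delta\ov H\preceq\ov D(t_0)$, and \eqref{sandwich} follows. Applying \eqref{sandwich} to the sequence $\ov E_n$, we can take for $\ov F_n$ the divisor $(1+\delta_n)^{-1}\ov E_n(t_0)-t_0\one$, changed by a trivial element.
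\end{proof}

The next lemma is a variant of \cite[Lemma~10.3]{CG} for geometric divisors which are not comparable.

\begin{lemma}\label{max}
For $\ov P_1,\ov P_2\in\Pc$, the maximum of the two Green functions defines an element $\ov P=\max\{\ov P_1,\ov P_2\}$ of $\Pc$. If $\ov P_1$ and $\ov P_2$ are $S$-nef, then so is $\ov P$.
\end{lemma}

\begin{proof}
Choose $m$ such that $mP_1$ and $mP_2$ are base point free. After blowing up, the fractional ideal $\OO(mP_1)+\OO(mP_2)$ equals $\OO(mP)$ for a semiample $P$. The effective divisors $N_i=P-P_i$ have disjoint supports. Outside $|N_1|$, the function $e^{g_2-g_1}$ is the norm of a regular section of $\OO(\ov P_1-\ov P_2)$, and symmetrically outside $|N_2|$. So $\max\{g_1,g_2\}$ is an $S$-bounded and $S$-measurable Green function for $P$. At every place, $g_i$ is a uniform limit of functions $\frac1k\max_j(\log|f_j|+\lambda_j)$, with $\lambda_j\in\R$ and sections $f_j$ generating $\OO(kP_i)$. The same then holds for the maximum and $P$. This proves $\ov P\in\Pc$.

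Assume that both $\ov P_i$ are $S$-nef. We claim that $(\ov P{}^j\,\ov M_j\cdots\ov M_k\mid Y)\ge0$ for every integral subscheme $Y$ of dimension $k$ and all $S$-nef $\ov M_j,\dots,\ov M_k$. We use induction on $k$ and then on $j$, the case $j=0$ being known. Choose $i$ with $Y\not\subset|N_i|$ and write one factor $\ov P$ as $\ov P_i+\ov N_i$. The term with $\ov P_i$ is non-negative by induction on $j$. Since $\ov N_i\ge0$, the other term is non-negative by the induction formula \cite[Proposition~6.23]{CG} and induction on $k$. By the claim and \ref{facts}, every perturbation of $\ov P$ is $S$-nef. Hence $\ov P$ is $S$-nef.
\end{proof}

\section{Slopes and truncated heights}\label{sec:slopes}

In this section, we write the self-intersection number on $\Pc$ as a decreasing limit of truncated heights. In contrast to the self-intersection number, these are continuous.

\begin{art}\label{slopes}
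Let $V$ be an adelic vector bundle of rank $r$ over a perfect field, with ultrametric norms at the non-archimedean places. Its Harder--Narasimhan filtration is defined by letting $\Fc^bV$ be the largest subspace with minimal slope $\ge b$. Let $\mu_1,\dots,\mu_r$ be the jumps, and put
\[
\adeg_+V\coloneqq\sum_i\max\{\mu_i,0\}=\int_0^\infty\dim\Fc^bV\,db.
\]
We use the following results of Chen and Moriwaki. The implied constants depend only on the finite measure $\nu(\Omega_\infty)$ of the set of archimedean places.
\begin{enumerate}[label=(S\arabic*),ref=(S\arabic*)]
\item\label{S1} We have $\adeg V=\sum_i\mu_i+O(r\log r)$. For a subspace $W$, we have $\adeg V=\adeg W+\adeg V/W+O(r\log r)$. A linear map of norm $\le1$ at all places respects the filtrations \cite[\S4.3]{CM20}.
\item\label{S2} A bilinear map $V\times V'\to V''$ of norm $\le1$ at all places maps $\Fc^bV\times\Fc^{b'}V'$ into $\Fc^{b+b'-O(\log rr')}V''$, where $r'=\dim V'$. This is the lower bound for the minimal slope of a tensor product, see \cite[Corollary~5.6.2]{CM20} and, for any perfect field, the appendix of \cite{CM24}.
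\item\label{S3} For an adelic divisor $\ov D$ on a cover $X$, let $V_m(\ov D)$ be $H^0(X,mD)$ with the supremum norms. If $\ov D\in\Pc$ and $D$ is ample, then $(d+1)!\,m^{-d-1}\adeg V_m(\ov D)\to\ov D{}^{d+1}$ \cite[Theorem~5.5.1]{CM24}.
\end{enumerate}
Here and below, $m\ge2$ runs through the multiples of a sufficiently divisible integer. In estimates on a fixed cover, we ignore the division by its degree, since it affects all terms equally.
\end{art}

\begin{definition}\label{defphi}
For $\ov D\in\Dh$ and $t\in\R$, we put
\begin{gather*}
\Phi_{\ov D}(t)\coloneqq\sup\{P^d\mid\ov P\in\Pc,\ \ov P\preceq\ov D,\ \ov P(t)\text{ is $S$-nef}\},\\
\avol(\ov D)\coloneqq(d+1)\int_{-\infty}^0\Phi_{\ov D}(t)\,dt,
\end{gather*}
where $\sup\emptyset=0$. If $\ov D$ is adelic or relatively nef, its \emph{truncated height} is
\[
h_t(\ov D)\coloneqq\avol(\ov D(t))-(d+1)\,t\vol(D),
\]
with $\vol(D)=D^d$ in the relatively nef case.
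\end{definition}

The function $\Phi_{\ov D}(t)$ increases with $t$ and with $\ov D$. We have $\Phi_{\ov D(s)}(t)=\Phi_{\ov D}(s+t)$ and $\Phi_{a\ov D}(at)=a^d\Phi_{\ov D}(t)$ for $a>0$. Suppose $\ov D\preceq\ov A\coloneqq C\ov H$. Then any $\ov P$ in the definition satisfies
\begin{equation}\label{support}
P^d\le A^d\qquad\text{and}\qquad0\le\ov P(t)\cdot\ov A{}^d\le\ov A{}^{d+1}+tA^d.
\end{equation}
So there is no such $\ov P$ for $t<-\ov A{}^{d+1}/A^d$, and $\avol(\ov D)$ is finite. For relatively nef $\ov D$ and $t\le t'$, we have
\begin{equation}\label{tail}
h_t(\ov D)-h_{t'}(\ov D)=(d+1)\int_t^{t'}\bigl(D^d-\Phi_{\ov D}(s)\bigr)\,ds\ge0.
\end{equation}
Hence $h_\infty(\ov D)\coloneqq\lim_{t\to\infty}h_t(\ov D)$ exists in $\R\cup\{-\infty\}$.

\begin{lemma}\label{cont}
Let $\ov D$ be relatively nef and let $\ov D_n\to\ov D$ in $\Dh$. Then $\Phi_{\ov D_n}\to\Phi_{\ov D}$ at all continuity points of $\Phi_{\ov D}$, and $\avol(\ov D_n)\to\avol(\ov D)$. If the $\ov D_n$ are adelic or relatively nef, then $\vol(D_n)\to D^d$ and $h_t(\ov D_n)\to h_t(\ov D)$ for all $t\in\R$. Moreover, $\Phi_{\ov D}(t)\to D^d$ for $t\to\infty$.
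\end{lemma}

\begin{proof}
If $D^d=0$, then $\Phi_{\ov D}=0$, and both $\Phi_{\ov D_n}$ and $\vol(D_n)$ are bounded by $(D+\eps_nH)^d\to0$. Let $D^d>0$. The convergence of $\Phi_{\ov D_n}$ follows from \eqref{sandwich} and homogeneity. For $\ov F,\ov E\in\Pc$ with $\ov F\le\ov D\le\ov E$, we also get $(1-\delta_n)^dF^d\le\vol(D_n)\le(1+\delta_n)^dE^d$, and $\Phi_{\ov D}(t)\ge F^d$ for large $t$. By Lemma~\ref{approx}, we can make $F^d$ and $E^d$ arbitrarily close to $D^d$. In both cases, \eqref{support} allows us to use dominated convergence for $\avol$.
\end{proof}

The next lemma is a uniform form of the construction used for arithmetic Fujita approximation.

\begin{lemma}\label{fujita}
For an adelic divisor $\ov D$ on a cover $X$, there is a constant $C$ with the following property. If $W=\Fc^{-tm}V_m(\ov D)$ is non-zero, then there is $\ov P\in\Pc$ such that $\ov P\le\ov D$, the twist $\ov P(t+Cm^{-1}\log m)$ is $S$-nef, and
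\[
\dim W\le\frac{m^d}{d!}P^d+Cm^{d-1}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the closure of the image of $X\dashrightarrow\mathbb P(W)$. The quotient metrics induced by $W$ make $\OO_Y(1)$ a semipositive adelic line bundle $\ov L$ \cite[\S6.1]{CM20}. Its pull-back to the normalized graph, divided by $m$, is given by the divisor $\ov P\in\Pc$ with Green function $\frac1m\log\sup_{f\in W_\omega\setminus0}|f|/\|f\|_\omega$. We have $\ov P\le\ov D$.

Let $W_k$ be the image of $W^{\otimes k}$ in $H^0(Y,L^{\otimes k})$, with the supremum norms of $\ov L{}^{\otimes k}$. Then $\mumin(W_1)\ge-tm$ and $\dim W_k\le h^0(kmD)=O((km)^d)$. By \ref{S2},
\[
\mumin(W_{2k})\ge2\mumin(W_k)-O(\log km).
\]
We iterate this along the powers of $2$. Since $W_k=H^0(Y,L^{\otimes k})$ for large $k$, we get $\muasy(\ov L)\ge-tm-O(\log m)$. This proves the claim about the twist.

Extend scalars to $\ov K$, and let $w$ be the $\Z^d$-valued valuation of a flag at a smooth point of $X$. The set $w(W\setminus0)$ has $\dim W$ elements and lies in a cube of side $O(m)$ \cite[\S1]{LM}. Its convex hull $\Delta$ is contained in the Okounkov body of $mP$ for $w$. This body has volume $m^dP^d/d!$ \cite{Bou}; if $P$ is not big, one sees this by adding a small ample divisor. Therefore
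\[
\dim W\le\vol(\Delta+[0,1]^d)\le\vol(\Delta)+O(m^{d-1})\le\frac{m^d}{d!}P^d+O(m^{d-1}).
\]
All implied constants are independent of $m$ and $t$.
\end{proof}

\begin{prop}\label{hs}
For every adelic divisor $\ov D$ on a cover, we have
\begin{equation}\label{upper}
\limsup_m\frac{(d+1)!}{m^{d+1}}\adeg_+V_m(\ov D)\le\avol(\ov D).
\end{equation}
For every $s\in\R$, we have
\begin{equation}\label{upper2}
\limsup_m\frac{(d+1)!}{m^{d+1}}\adeg V_m(\ov D)\le h_s(\ov D).
\end{equation}
If $\ov D\in\Pc$, then $h_\infty(\ov D)=\ov D{}^{d+1}$. If moreover $\ov D$ is $S$-nef, then this number equals $\avol(\ov D)$.
\end{prop}

\begin{proof}
We have $\adeg_+V_m(\ov D)=m\int_{-\infty}^0\dim\Fc^{-tm}V_m(\ov D)\,dt$. By Lemma~\ref{fujita} and \eqref{support}, the integrand vanishes outside a bounded interval independent of $m$. It is at most $\frac{m^d}{d!}\Phi_{\ov D}(t+o(1))+Cm^{d-1}$. This gives \eqref{upper}. Applying it to $\ov D(s)$ and using \ref{S1}, we get \eqref{upper2}.

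Let $\ov D\in\Pc$ be $S$-nef. Perturbing $\ov D$ and using \ref{S3}, \eqref{upper2} and Lemma~\ref{cont}, we obtain $\ov D{}^{d+1}\le\avol(\ov D)$. Conversely, take $t_1<\dots<t_{k+1}=0$ and $\ov P_i\le\ov D$ in $\Pc$ with $\ov P_i(t_i)$ $S$-nef, for $1\le i\le k$. Perturb all these divisors by the same $\delta\ov A$ on a common cover. For large $m$, the space $V_m(\ov P_i+\delta\ov A)$ lies in $\Fc^{-t_im}V_m(\ov D+\delta\ov A)$, and all jumps of $V_m(\ov D+\delta\ov A)$ are non-negative. So \ref{S1} and \ref{S3} give
\[
(\ov D+\delta\ov A)^{d+1}\ge(d+1)\sum_{i=1}^k(t_{i+1}-t_i)P_i^d.
\]
Letting $\delta\to0$ and taking the supremum over all choices, we get $\ov D{}^{d+1}\ge\avol(\ov D)$. For general $\ov D\in\Pc$, we apply this to $\ov D(t)$ with $t$ large and obtain $h_t(\ov D)=\ov D{}^{d+1}$.
\end{proof}

\section{The height and the relative energy}\label{sec:height}

In this section, we compute the height of big divisors and prove the energy formula. Throughout, $\ov D\in\Dh$ is relatively nef.

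\begin{art}\label{formal}
The sets in \eqref{defh} are non-empty by Lemma~\ref{approx}. It is immediate from the definition that $h$ is homogeneous of degree $d+1$, is unchanged by trivial elements, and satisfies $h(\ov D(t))=h(\ov D)+(d+1)tD^d$. Theorem~\ref{A}\ref{A5} also follows: if $\ov D\preceq\ov D_n\preceq\ov D+\eps_n\ov H$, then the set in \eqref{defh} for $(\ov D_n,\eps)$ is contained in the set for $(\ov D,\eps+\eps_n)$.

For $\ov E_n\to\ov D$ with $\ov E_n\in\Pc$, Proposition~\ref{hs} and Lemma~\ref{cont} give $\ov E{}_n^{d+1}\le h_t(\ov E_n)\to h_t(\ov D)$. Hence
\begin{equation}\label{hbound}
h(\ov D)\le h_\infty(\ov D)\le\avol(\ov D)<\infty.
\end{equation}
In particular, $h(\ov D)\le0$ if $D^d=0$. If $\ov D$ is arithmetically nef, then the sequence from Lemma~\ref{approx}\ref{ap1} yields
\[
\ov D{}^{d+1}=\lim\ov E{}_n^{d+1}\le h(\ov D)\le\avol(\ov D)=\lim\avol(\ov E_n)=\ov D{}^{d+1}.
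\]
Thus $h$ is the usual height on the arithmetically nef cone.
\end{art}

\begin{definition}
An \emph{exhaustion} of $\ov D$ is a sequence $\ov P_0\le\ov P_1\le\dots\le\ov D$ in $\Pc$ such that $\ov P_j\to\ov D$, the series $\sum_j(D^d-P_j^d)$ converges, and for some $a>0$ all twists $\ov P_j(a(j+1))$ are $S$-nef.
\end{definition}

\begin{theorem}\label{formula}
If $D^d>0$, then
\[
h(\ov D)=h_\infty(\ov D)=-(d+1)\int_\R t\,d\Phi_{\ov D}(t).
\]
This number is finite if and only if $\ov D$ has an exhaustion. For every exhaustion, we have $\ov P{}_j^{d+1}\to h(\ov D)$.
\end{theorem}

\begin{proof}
The second equality is integration by parts, since $\Phi_{\ov D}$ increases from $0$ to $D^d$.

Assume $h_\infty(\ov D)>-\infty$. By \eqref{tail}, the function $D^d-\Phi_{\ov D}$ is integrable on $[0,\infty)$. Choose $a>0$ with $\Phi_{\ov D}(a)>0$ and put $t_j=a(j+1)$. Choose $\ov P{}'_j\le\ov D$ in $\Pc$ such that $\ov P{}'_j(t_j)$ is $S$-nef and $(P_j')^d\ge\Phi_{\ov D}(t_j)-2^{-j}$. Take $\ov F_k$ as in Lemma~\ref{approx}\ref{ap2}. Let $\ov P_j$ be the maximum of $\ov P{}'_0,\dots,\ov P{}'_j$ and of those $\ov F_k$ with $k\le j$ for which $\ov F_k(t_j)$ is $S$-nef. Every $\ov F_k$ occurs for large $j$, so $(\ov P_j)$ is an exhaustion by Lemma~\ref{max}.

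Conversely, let $(\ov P_j)$ be any exhaustion. For $s\ge a(j+1)$ and all $n$, we have
\[
D^d-\Phi_{\ov D}(s)\le D^d-P_j^d,\qquad P_n^d-\Phi_{\ov P_n}(s)\le P_n^d-P_{\min\{j,n\}}^d\le D^d-P_j^d.
\]
By \eqref{tail}, the number $h_\infty(\ov D)$ is finite, and $h_t(\ov P_n)\to\ov P{}_n^{d+1}$ for $t\to\infty$ uniformly in $n$. Lemma~\ref{cont} now gives $\ov P{}_n^{d+1}\to h_\infty(\ov D)$. By \eqref{sandwich}, the divisors $\ov E_n=(1-\delta_n)^{-1}\ov P_n(t_0)-t_0\one$ satisfy $\ov D\preceq\ov E_n$ and $\ov E_n\to\ov D$. Their self-intersection numbers have the same limit, so $h(\ov D)\ge h_\infty(\ov D)$. Together with \eqref{hbound}, this proves all claims.
\end{proof}

\begin{lemma}\label{mono}
If $\ov D=(D,g)$ and $\ov D{}'=(D,g')$ are relatively nef and $g\le g'$, then $h(\ov D)\le h(\ov D{}')$.
\end{lemma}

\begin{proof}
Let $\ov E\in\Pc$ with $\ov D\le\ov E\le\ov D+\ov Z$, where $\ov Z$ is $\eps\ov H$ plus a trivial element. For $\delta>0$, choose $\ov F\in\Pc$ with $\ov D{}'\le\ov F\le\ov D{}'+\ov Z{}'$, where $\ov Z{}'$ is $\delta\ov H$ plus a trivial element. Then $\ov E{}'=\max\{\ov E+\ov Z{}',\ov F\}$ satisfies $\ov D{}'\le\ov E{}'\le\ov D{}'+\ov Z+\ov Z{}'$. Its geometric part is $E+Z'$, because $F\le D+Z'\le E+Z'$. Positivity of the Monge--Amp\`ere measures gives $(\ov E{}')^{d+1}\ge(\ov E+\delta\ov H)^{d+1}$. Let $\delta\to0$, take the supremum over $\ov E$, and let $\eps\to0$.
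\end{proof}

\begin{prop}\label{energy}
If $\ov D=(D,g)$ and $\ov D{}'=(D,g')$ are relatively nef and $[g']\le[g]$, then $h(\ov D{}')=h(\ov D)+\En(g,g')$.
\end{prop}

\begin{proof}
Assume first that $|g-g'|\le c$ with $\gamma\coloneqq\int c\,d\nu<\infty$. If $D^d=0$, then $\En(g,g')=0$, since the measures in its definition have mass $D^d$ \cite[Proposition~4.45]{CG}. In this case $h(D,g\pm c)=h(D,g)$, and we conclude by Lemma~\ref{mono}.

Let $D^d>0$. After shrinking $U$, there are semipositive adelic divisors $\ov D_n=(D_n,g_n)$ and $\ov D{}'_n=(D_n,g_n')$ with $|g_n-g_n'|\le c$ which converge to $\ov D$ and $\ov D{}'$ as in \eqref{bdry}, see \cite[Lemma~10.5]{CG}. At every place, the local energies converge by \cite[Proposition~4.47 and Corollary~A.4]{CG}. They are bounded in absolute value by $(d+1)c(\omega)D_n^d$. Hence
\[
(\ov D{}'_n)^{d+1}-\ov D{}_n^{d+1}=\En(g_n,g_n')\longrightarrow\En(g,g').
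\]
Perturbing both sequences by the same sufficiently small amounts, we may assume that they lie in $\Pc$. The associated functions satisfy $\Phi_n(s-\gamma)\le\Phi_n'(s)\le\Phi_n(s+\gamma)$. Therefore \eqref{tail} gives
\begin{align*}
\bigl|\En(g_n,g_n')-h_t(\ov D{}'_n)+h_t(\ov D_n)\bigr|&=(d+1)\Bigl|\int_t^\infty(\Phi_n'-\Phi_n)\,ds\Bigr|\\
&\le(d+1)\gamma\bigl(D_n^d-\Phi_n(t-\gamma)\bigr).
\end{align*}
Letting $n\to\infty$ and then $t\to\infty$, Lemma~\ref{cont} shows that $h_t(\ov D{}')-h_t(\ov D)$ converges to the finite number $\En(g,g')$. The claim follows from Theorem~\ref{formula}, also if $h(\ov D)=-\infty$.

In general, \cite[Lemma~10.6]{CG} gives relatively nef Green functions $g_k'=\max\{g',g-c_k\}$, with $c_k$ integrable, which decrease to $g'$ in a boundary topology. The first case applies to $g$ and $g_k'$. We have $h(D,g_k')\to h(D,g')$ by Lemma~\ref{mono} and Theorem~\ref{A}\ref{A5}. Finally, $\En(g,g_k')\to\En(g,g')$ by \cite[Theorem~10.9]{CG}.
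\end{proof}

\section{Cones of finite height}\label{sec:cones}

In this section, we prove Theorems~\ref{A} and~\ref{B}. Exhaustions can be added, which will give multilinearity in the interior of a cone. They cannot be subtracted, and we need a separate estimate to reach the boundary.

\subsection{A comparison inequality}
For adelic divisors $\ov D\le\ov E$ on a cover, the space $H^0(mD)$ carries its own supremum norms $\|\ \|$ and the smaller norms $\|\ \|'$ induced from $V_m(\ov E)$. We put
\[
\tau_m(\ov D,\ov E)\coloneqq\adeg\bigl(H^0(mD),\|\ \|'\bigr)-\adeg V_m(\ov D)\ge0.
\]

\begin{lemma}\label{torsion}
Let $\ov D\le\ov E$ and $\ov R\in\Pc$ be adelic divisors on a cover $X$. Then
\[
\tau_m(\ov D,\ov E)\le\tau_m(\ov D+\ov R,\ov E+\ov R)+o(m^{d+1}).
\]
\end{lemma}

\begin{proof}
Fix a place $\omega$. Let $V=H^0(mD)_\omega$, $V^+=H^0(m(D+R))_\omega$ and $r=\dim V$. Both spaces carry two norms $\|\ \|\ge\|\ \|'$. For a space $W$ with two such norms, put $\tau(W)=\log(\|\ \|_{\det}/\|\ \|'_{\det})\ge0$. This number is additive in exact sequences and invariant under extension of the valued field, exactly if $\omega$ is non-archimedean, and up to $O(\dim W\log\dim W)$ otherwise \cite[Chapter~1]{CM20}. In particular, $\tau(W)\le\tau(V^+)$ for every subspace $W\subset V^+$, up to $O(m^d\log m)$ in the archimedean case.

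Let $\delta_m(\omega)$ be the infimum of all $\delta$ such that every $x\in X_\omega^\an$ admits a non-zero section $s$ of $mR$ with $|s(x)|\ge e^{-\delta}\|s\|$. These numbers are subadditive in $m$. Semipositivity gives $\delta_m(\omega)=o(m)$, and comparison with a global Fubini--Study metric gives $\delta_m(\omega)\le mc(\omega)$ with $c$ integrable. We claim that for $\delta>\delta_m(\omega)$,
\begin{equation}\label{local}
\tau(V)\le\tau(V^+)+r\delta+O(m^d\log m)\,\mathbf 1_{\Omega_\infty}(\omega).
\end{equation}
The lemma then follows from Fatou's lemma, applied to the measurable functions $m^{-d-1}(\tau(V)-\tau(V^+))$ of $\omega$.

Let $\omega$ be non-archimedean. By compactness, there are sections $s_1,\dots,s_N$ of $mR$ with $\max_i|s_i(x)|/\|s_i\|\ge e^{-\delta}$ for all $x$. Extend scalars to the completion of $K_\omega(T_1,\dots,T_N)$ for the Gauss valuation with $|T_i|=\|s_i\|^{-1}$, and put $s=\sum T_is_i$. The extension of a supremum norm to polynomials is given by
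\[
\Bigl\|\sum_\alpha f_\alpha T^\alpha\Bigr\|=\sup_x\,\max_\alpha|f_\alpha(x)|\,|T^\alpha|.
\]
The Gauss norm over the residue field of $x$ is multiplicative. Hence $\|sf\|\ge e^{-\delta}\|f\|$ and $\|sf\|'\le\|f\|'$ for all $f$ in the extension of $V$. This gives $\tau(V)\le\tau(sV)+r\delta$ and proves \eqref{local}.

Let $\omega$ be archimedean. We work over $\mathbb C$. Choose points $x_1,\dots,x_r$ which maximize $|\det(f_i(x_j))|$ for a basis $(f_i)$ of $V$, computed in unit frames of $m\ov D$. The basis $(\ell_i)$ with $\ell_i(x_j)=\delta_{ij}$ then satisfies $\|\ell_i\|\le1$. Choose sections $s_j$ of $mR$ with $\|s_j\|=1$ and $|s_j(x_j)|\ge e^{-\delta}$. By Jensen's formula, there are $\zeta_j$ of absolute value $1$ such that $s=\sum\zeta_js_j$ satisfies $\prod_j|s(x_j)|\ge e^{-r\delta}$. As $\|s\|\le r$, we get
\[
\|{\textstyle\bigwedge_i\ell_i}\|\le1,\qquad\|{\textstyle\bigwedge_is\ell_i}\|\ge e^{-r\delta}/r!,\qquad\|{\textstyle\bigwedge_is\ell_i}\|'\le r^r\|{\textstyle\bigwedge_i\ell_i}\|'.
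\]
Thus $\tau(V)\le\tau(sV)+r\delta+2r\log r$, which proves \eqref{local}.
\end{proof}

\begin{prop}\label{comparison}
Let $\ov Q$, $\ov E$ and $\ov R_0\le\dots\le\ov R_n=\ov R$ be elements of $\Pc$, and let $a>0$ be such that all $\ov R_j(aj)$ are $S$-nef. Assume that $\ov D\coloneqq\ov Q-\ov R\preceq\ov E$. Then for all $s\in\R$ and $t\ge0$,
\begin{multline*}
\ov E{}^{d+1}-h_s(\ov D)\le2\Bigl(\avol\bigl((\ov E+\ov R)(t)\bigr)-\ov Q(t)^{d+1}\Bigr)\\
+c_d\,a\sum_{j=0}^{n-1}\min\bigl\{E^d-\vol(D),\ (Q+R)^d-(Q+R_j)^d\bigr\},
\end{multline*}
where $c_d=2^dd(d+1)$.
\end{prop}

\begin{proof}
Replacing $(\ov Q,\ov E,s)$ by $(\ov Q(t),\ov E(t),s-t)$ adds $(d+1)t(E^d-\vol(D))\ge0$ to the left side. So we may assume $t=0$. We may also assume $\ov D\le\ov E$. Perturbing $\ov Q$, $\ov E$ and all $\ov R_j$ by the same amount on a common cover does not change $\ov D$. By Lemma~\ref{cont}, we may therefore assume that $Q$ and $E$ are ample and that all $\ov R_j(aj)$ are $S$-ample. Consider the quotient bundles
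\[
G=V_m(\ov E)/H^0(mD),\qquad G'=V_m(\ov E+\ov R)/H^0(mQ).
\]
Multiplication gives bilinear maps $G\times V_m(\ov R_j)\to G'$ of norm $\le1$.

\smallskip\noindent
Step 1: \emph{Let $k_j$ be the dimension of the kernel of the map $G\to G'$ given by a general section $\sigma$ of $mR_j$ over $\ov K$. Then $k_n=0$ and}
\begin{equation}\label{kernel}
\limsup_m\frac{d!}{m^d}k_j\le\min\bigl\{E^d-\vol(D),\ 2^{d-1}d\bigl((Q+R)^d-(Q+R_j)^d\bigr)\bigr\}.
\end{equation}

The first bound comes from $k_j\le\dim G$. The zero divisor of $\sigma$ has no component in the supports of $E$, $Q$, $R$ and $R_j$. So if $f\in H^0(mE)$ and $\sigma f\in H^0(mQ)$, then $f\in H^0(m(Q-R_j))$. Using the same argument for a general section of $2mR$, we get
\begin{align*}
k_j&\le h^0(m(Q-R_j))-h^0(m(Q-R))\\
&\le h^0(m(Q+2R-R_j))-h^0(m(Q+R)).
\end{align*}
In particular, $k_n=0$. Write $(Q+R)^d=x^d$ and $(Q+R_j)^d=y^d$ with $0\le y\le x$. Superadditivity of $\vol^{1/d}$ gives $\vol(Q+2R-R_j)\le(2x-y)^d$. Since $(2x-y)^d-x^d\le d(2x)^{d-1}(x-y)\le2^{d-1}d(x^d-y^d)$, we obtain \eqref{kernel}.

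\smallskip\noindent
Step 2: \emph{We have $\adeg_+G\le2\adeg_+G'+2am\sum_{j<n}k_j+o(m^{d+1})$.}

\smallskip
For large $m$, we have $\mumin(V_m(\ov R_j))\ge-ajm$. By \ref{S2}, multiplication by $\sigma$ maps $\Fc^bG$ into $\Fc^{b-ajm-O(\log m)}G'$, after extending scalars. For $b\ge0$, we choose $j=\min\{n,\lfloor b/(2am)\rfloor\}$ and get
\[
\dim\Fc^bG\le\dim\Fc^{b/2-O(\log m)}G'+k_j.
\]
Integration over $b\ge0$ proves Step 2.

\smallskip\noindent
Step 3: \emph{Conclusion.}

\smallskip
We omit error terms $o(m^{d+1})$. Put $\tau'=\tau_m(\ov Q,\ov E+\ov R)\ge0$. By \ref{S1}, Lemma~\ref{torsion} and Step 2,
\begin{align*}
\adeg V_m(\ov E)-\adeg V_m(\ov D)&=\adeg G+\tau_m(\ov D,\ov E)\\
&\le2(\adeg_+G'+\tau')+2am\sum_{j<n}k_j.
\end{align*}
Let $W\subset V_m(\ov E+\ov R)$ be the preimage of $\Fc^0G'$. Again by \ref{S1},
\[
\adeg_+G'+\tau'=\adeg W-\adeg V_m(\ov Q)\le\adeg_+V_m(\ov E+\ov R)-\adeg V_m(\ov Q).
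\]
We multiply by $(d+1)!/m^{d+1}$ and let $m\to\infty$. The result follows from \ref{S3} for $\ov E$ and $\ov Q$, from \eqref{upper} for $\ov E+\ov R$, from \eqref{upper2} for $\ov D$, and from \eqref{kernel}.
\end{proof}

\subsection{Multilinearity}
Fix a nef compactified geometric divisor $M$ with $M^d>0$. Let $\Cc_M$ be the set of relatively nef $\ov D\in\Dh$ of finite height such that $cD-M$ and $cM-D$ are nef for some $c>0$.

\begin{prop}\label{interior}
If $\ov D_1,\ov D_2\in\Cc_M$, then the sum of an exhaustion of $\ov D_1$ and one of $\ov D_2$ is an exhaustion of $\ov D_1+\ov D_2$. Hence $\Cc_M$ is closed under sums and positive multiples. There is a unique symmetric $(d+1)$-linear form on $\Cc_M-\Cc_M$ with $\ov D{}^{d+1}=h(\ov D)$ for all $\ov D\in\Cc_M$.
\end{prop}

\begin{proof}
Choose $c$ such that $cD_1-D_2$ and $cD_2-D_1$ are nef, and put $D=D_1+D_2$. Let $P_i\le D_i$ be nef, and put $P=P_1+P_2$ and $e=(1+c)^d\max_i(D_i^d-P_i^d)$. By monotonicity,
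\begin{align*}
D^d-(P_1+D_2)^d&=\sum_k\binom dk(D_1^k-P_1^k)D_2^{d-k}\\
&\le\sum_k\binom dkc^{d-k}(D_1^k-P_1^k)D_1^{d-k}\le e.
\end{align*}
In the same way, $D^d-(D_1+P_2)^d\le e$. Since $D+P=(P_1+D_2)+(D_1+P_2)$, superadditivity gives $(D+P)^d\ge2^d(D^d-e)$. Therefore
\[
D^d-P^d\le(2D)^d-(D+P)^d\le2^de.
\]
This proves the summability condition for the sum of two exhaustions. The other conditions are clear, and $\ov D_1+\ov D_2\in\Cc_M$ by Theorem~\ref{formula}.

For $\ov D_0,\dots,\ov D_d\in\Cc_M$ with exhaustions $(\ov P_{i,j})_j$, the same theorem gives
\begin{equation}\label{polar}
\lim_j\ov P_{0,j}\cdots\ov P_{d,j}=\frac1{(d+1)!}\sum_{\emptyset\ne I\subset\{0,\dots,d\}}(-1)^{d+1-|I|}\,h\Bigl(\sum_{i\in I}\ov D_i\Bigr).
\end{equation}
The right side is independent of the exhaustions, and the left side shows that it is multilinear. So it extends uniquely to $\Cc_M-\Cc_M$.
\end{proof}

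\begin{theorem}\label{boundary}
Every relatively nef $\ov D\in\Cc_M-\Cc_M$ has finite height, and $h(\ov D)=\ov D{}^{d+1}$ for the form of Proposition~\ref{interior}.
\end{theorem}

\begin{proof}
Write $\ov D=\ov Q-\ov R$ with $\ov Q,\ov R\in\Cc_M$, and choose exhaustions $(\ov Q_j)$ and $(\ov R_j)$. After twisting $\ov Q$ and $\ov R$ by the same constant, we may assume that all $\ov R_j(aj)$ are $S$-nef. The numbers $w_j=(Q+R)^d-(Q_j+R_j)^d$ are summable by Proposition~\ref{interior}. Hence
\[
\rho(x)\coloneqq c_d\,a\sum_{j\ge0}\min\{x,w_j\}
\]
is continuous on $[0,\infty)$, with $\rho(0)=0$.

For rational $0<\mu<1$, put $\ov D_\mu=\ov D+\mu\ov R=\ov Q-(1-\mu)\ov R$. This divisor is relatively nef, and $D_\mu-\mu R$ and $Q-D_\mu$ are nef. Let $\ov E\in\Pc$ satisfy $\ov D_\mu+\delta\ov H\preceq\ov E$ for some $\delta>0$. For large $n$, we can apply Proposition~\ref{comparison} to $\ov Q_n$, $\ov E$ and the divisors $(1-\mu)\ov R_j$ with $j\le n$. Expanding the powers and using monotonicity, we see that
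\[
(Q_n+(1-\mu)R_n)^d-(Q_n+(1-\mu)R_j)^d\le(Q_n+R_n)^d-(Q_n+R_j)^d\le w_j.
\]
We let $n\to\infty$ and then $s\to\infty$. Since $D_\mu^d>0$, Lemma~\ref{cont} and Theorem~\ref{formula} give
\begin{multline}\label{key}
\ov E{}^{d+1}-h(\ov D_\mu)\\
\le2\Bigl(\avol\bigl((\ov E+(1-\mu)\ov R)(t)\bigr)-h(\ov Q(t))\Bigr)+\rho(E^d-D_\mu^d)
\end{multline}
for all $t\ge0$. In particular, $h(\ov D_\mu)$ is finite. Thus $\ov D_\mu\in\Cc_M$, and $h(\ov D_\mu)=\ov D{}_\mu^{d+1}$ is a polynomial in $\mu$ with constant term $\ov D{}^{d+1}$.

By Lemma~\ref{approx}, we have $0\preceq\ov R(t_0)$ for some $t_0$. Applying Theorem~\ref{A}\ref{A5} to $\ov D+\mu\ov R(t_0)$ with $\mu\to0$, we get $h(\ov D)\ge\ov D{}^{d+1}$.

For the converse, choose $\ov E_k\in\Pc$ with $\ov D\preceq\ov E_k$, $\ov E_k\to\ov D$ and $\ov E{}_k^{d+1}\to h(\ov D)$. Adding small multiples of $\ov H$, we may assume $\ov D+\delta_k\ov H\preceq\ov E_k$ with $\delta_k>0$. For fixed $k$, inequality \eqref{key} then applies to $\ov E_k$ for all small $\mu$. Letting $\mu\to0$ and then $k\to\infty$, we obtain
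\[
h(\ov D)-\ov D{}^{d+1}\le2\bigl(\avol(\ov Q(t))-h(\ov Q(t))\bigr)=2\bigl(h_t(\ov Q)-h(\ov Q)\bigr).
\]
The right side tends to $0$ for $t\to\infty$, by Theorem~\ref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take finitely many $\ov D_i\in\Cc$, including one with $D_i^d>0$, and let $\ov M$ be their sum. Then $\ov M$ and $\ov M+\ov D_i$ lie in $\Cc_M$. So the span of the $\ov D_i$ is contained in $\Cc_M-\Cc_M$, and Theorem~\ref{boundary} gives the required form on this span. For relatively nef entries, any such form is given by the right side of \eqref{polar}. Hence the forms on the various spans are unique and compatible, and their values on relatively nef entries do not depend on $\Cc$. This proves \ref{B1}.

Let $\Cc^+$ be the cone of relatively nef $(D,g)$ with $[g]\ge[g_0]$ for some $(D,g_0)\in\Cc$. The height is finite on $\Cc^+$ by Lemma~\ref{mono}, so \ref{B1} applies to it. The mixed energy is additive and homogeneous in each pair $(g_j,g_j')$ by definition, and it is symmetric \cite[Theorem~10.9]{CG}. For entries in $\Cc^+$, apply Proposition~\ref{energy} to $\sum\lambda_jg_j$ and $\sum\lambda_jg_j'$ with $\lambda_j>0$. Both heights are finite, so all mixed energies in the expansion are finite. Comparing the coefficients of $\lambda_0\cdots\lambda_d$ proves \eqref{mixed} on $\Cc^+$.

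After shrinking $U$, the maximum of two relatively nef Green functions for the same divisor is relatively nef \cite[Lemma~10.3 and Remark~10.4]{CG}. So for $(D_j,g_j')\in\Cc^\sharp$, there are $(D_j,g_j)\in\Cc^+$ with $g_j\ge g_j'$, and we are forced to use \eqref{mixed} as a definition. We compare two choices, for the same or for different cones, through their maximum. Transitivity of the energy \cite[Proposition~10.10]{CG} shows that they give the same value, and that \eqref{mixed} holds on $\Cc^\sharp$. Symmetry and multilinearity hold for both terms on the right of \eqref{mixed}.

Finally, the covers of an algebraic base change of $U$, or of a $d$-dimensional variety dominating $U$, are cofinal among the covers of $U$. So $h$ is invariant under base change and satisfies the projection formula for dominant morphisms. The energy has the same properties by \cite[Proposition~4.45]{CG}, and hence so does the pairing.
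\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The first assertion and \ref{A5} were shown in \ref{formal}, and \ref{A2} is Proposition~\ref{energy}. For \ref{A1}, apply Theorem~\ref{B}\ref{B1} to the cone of arithmetically nef divisors on dense open subsets of $U$. By \ref{formal} and polarization, the resulting form is the one of \cite[Theorem~7.22]{CG}.

We have just proved \ref{A4} and the dominant case of \ref{A3}. Suppose that the closure $Y$ of $\varphi(U')$ has dimension $<d$. Apply Lemma~\ref{approx}\ref{ap1} to the restriction of $\OO_U(\ov D)$ to $Y$ and pull back. This approximates $\varphi^*\ov D$ from above by elements of $\Pc$ with $\ov E{}^{d+1}=0$ and $E^d=0$. Hence $h(\varphi^*\ov D)\ge0$, and \eqref{hbound} gives the opposite inequality.

Let $h'$ be any function with the five properties. Choose $\ov E_n\in\Pc$ with $\ov D\preceq\ov E_n$, $\ov E_n\to\ov D$ and $\ov E{}_n^{d+1}\to h(\ov D)$. The $\ov E_n$ are arithmetically integrable, so $h'(\ov D)\ge\limsup h'(\ov E_n)=h(\ov D)$.
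\end{proof}

\section{Examples and the failure of multilinear extension}\label{sec:examples}

Both constructions in this section blow up infinitely many boundary points of rapidly growing height.

\subsection{A divisor without a reference metric}

\begin{example}\label{ex}
Let $K=\Q$ and $U=\mathbb A^1\times\mathbb G_{\mathrm m}\subset\mathbb P^2$, with coordinates $x,z$. Let $\ov A$ be the line at infinity with the Green function $g_A=\log\max\{1,|x|,|z|\}$. Put $n_i=2^{2^i}$ and
\[
g_i=\log\max\Bigl\{|z|,\frac{|x-n_i|}{\max\{1,|n_i|\}}\Bigr\},\qquad g=g_A+\sum_{i\ge1}2^{-i}g_i.
\]
\emph{Then $g$ defines a relatively nef $\ov D=(D,g)$ with $D^2>0$. The height is finite on the cone generated by $\ov D$ and the arithmetically nef divisors. However, $D$ has no arithmetically integrable metric, even after shrinking $U$.}

By Lemma~\ref{max}, the function $g_i$ defines an element of $\Pc$ whose twist by $\log n_i$ is $S$-nef. Let $\ov P_j\in\Pc$ have the Green function $g_A+\sum_{i\le j}2^{-i}g_i+2^{-j}\log|z|$. Then $\ov P_j(j\log2)$ is $S$-nef. For the boundary divisor $\ov B$ with Green function $2g_A-\log|z|+\log\max\{1,|2|\}$, we have $0\le\ov D-\ov P_j\le2^{-j}\ov B$. So $\ov D$ is relatively nef and $D^2\ge A^2=1$. If $\ov N$ is arithmetically nef and $t>j\log2$, then Lemmas~\ref{approx} and~\ref{cont} give
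\[
\Phi_{\ov D+\ov N}(t)\ge(P_j+N)^2\ge(D+N)^2-O(2^{-j}).
\]
Hence $h(\ov D+\ov N)$ is finite by Theorem~\ref{formula}.

For a compactified geometric divisor $N$, let $\sigma_i(N)$ be its coefficient along the line $z=0$ minus its coefficient along the exceptional curve of the blow-up of $(n_i,0)$. Then $\sigma_i(D)=2^{-i}$, so $\sum_i\sigma_i(D)\log n_i=\infty$. It remains to show that $\sum_i|\sigma_i(N)|\log n_i<\infty$ for every arithmetically nef $\ov N$. Adding a trivial element changes only finitely many $\sigma_i(N)$. By the proof of Lemma~\ref{approx}, we may therefore assume that $N$ is a coefficientwise limit of divisors $E$, where $\ov E$ is $S$-ample on a birational model and $\ov E\le C\ov A(C)$ for a fixed $C$.

Fix such an $\ov E$, an integer $k$, and a large, sufficiently divisible $m$. Every $f\in V_m(\ov E)$ is a polynomial of degree $\le Cm$. Write $f=z^l\tilde f$ with $l=-m\ord_{z=0}(E)$. Then $\tilde f$ is a polynomial of multiplicity $\ge m\sigma_i(E)$ at $(n_i,0)$. For general $f$, equality holds and $\tilde f(x,0)\ne0$. So $\sigma_i(E)\ge0$, and a suitable coefficient of the polynomial
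\[
\tilde f(x,0)\prod_{i\le k}(x-n_i)^{-m\sigma_i(E)}
\]
is a non-zero linear form $\lambda$ on $V_m(\ov E)$. Using Gauss's lemma at the primes and the Mahler measure at infinity, we get
\[
0\le\mumin(V_m(\ov E))\le\sum_v\log\|\lambda\|_v\le C'm-m\sum_{i\le k}\sigma_i(E)\log n_i,
\]
where $C'$ depends only on $C$. Passing to the limit proves the claim.
\end{example}

\subsection{Proof of Theorem~\ref{C}}
Assume that a pairing as in Theorem~\ref{C} exists. We will find an intersection number which behaves like the series $1+1+1+\cdots$, and the projection formula will show that dropping the first term does not change it.

\begin{art}\label{setup}
Let $A$ be an abelian variety of dimension $d-1$ over $K$, with distinct points $x_0,x_1,\ldots\in A(K)$ and non-zero tangent vectors $v_n$ at $x_n$. Suppose that $u\in K(A)$ is regular at all $x_n$ and that
\[
u(x_0)=0,\qquad du(v_0)=1,\qquad u(x_n)\ne0\quad(n\ge1).
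\]
Let $X=A\times\mathbb P^1$, with coordinate $z$ on the second factor. For $r\in K^\times$, the tangent vector $(v_n,r\partial_z)$ defines a point $p_{n,r}$ on the blow-up of $X$ at $(x_n,0)$. Let $e_{n,r}$ be the exceptional divisor of the blow-up of $p_{n,r}$, identified with its pull-backs to higher models.

Let $\Gc$ be the group generated by the geometric parts of the relatively nef divisors on dense open subsets of $X$. Its elements are determined by their coefficients, and dominant rational self-maps of $X$ act on it by pull-back.
\end{art}

\begin{lemma}\label{series}
If $a_n\in\R$ and $\sum|a_n|<\infty$, then $\sum_na_ne_{n,r}\in\Gc$. If only finitely many $a_n$ are non-zero, then this divisor has an arithmetically integrable metric.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal of the point $(x_n,0)$, or of the subscheme of length $2$ given by $(v_n,r\partial_z)$. Let $E_{\mathfrak a}$ be the divisor which $\mathfrak a$ defines on its blow-up. Then $e_{n,r}$ is the difference of these two divisors. Choose $\ov B\ge0$ with $B=\{z=0\}$. As $z^2\in\mathfrak a$, we have $E_{\mathfrak a}\le2B$.

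Choose $\ov M\in\Pc$ on $X$ such that $\ov M-2\ov B\in\Pc$ and all $\OO(M)\otimes\mathfrak a$ are globally generated. For the latter, it is enough that $M$ be twice a very ample divisor. Give $M-E_{\mathfrak a}$ a semipositive Green function. After subtracting an integrable function, we get $\ov F_{\mathfrak a}\le\ov M$. Put
\[
\ov E_{\mathfrak a}=\ov M-\max\{\ov M-2\ov B,\ov F_{\mathfrak a}\}.
\]
It has geometric part $E_{\mathfrak a}$, and it satisfies $0\le\ov E_{\mathfrak a}\le2\ov B$ and $\ov M-\ov E_{\mathfrak a}\in\Pc$. For $a_n\ge0$ and an integer $N\ge\sum a_n$, the divisor $N\ov M-\sum a_n\ov E_{\mathfrak a_n}$ is thus a limit of elements of $\Pc$ in the $\ov B$-topology. So it is relatively nef. If the sum is finite, then a twist of it is arithmetically nef. The lemma follows by taking differences.
\end{proof}

\begin{art}\label{formb}
Let $\ov L$ be a canonically metrized $\Q$-line bundle on $A$ obtained from line bundles of degree $0$ on elliptic curves by pull-backs along homomorphisms. Both $\ov L$ and $-\ov L$ are semipositive. We also write $\ov L$ for its pull-back to $X$. By \ref{C3} in Theorem~\ref{C}, the pairing is unchanged when we shrink the open set. For relatively nef $\ov D_1,\dots,\ov D_d$, we put
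\[
b_{\ov L}(D_1,\dots,D_d)\coloneqq\ov D_1\cdots\ov D_d\cdot\ov L.
\]
This number is finite, because adding the value for $-\ov L$ gives $0$. It does not depend on the metrics of the $D_i$. Indeed, we compare two metrics with their maximum using \ref{C2}, and the energy vanishes because every Monge--Amp\`ere measure with a factor $c_1(\ov L)$ has mass $0$. Hence $b=b_{\ov L}$ extends to a symmetric $\Q$-multilinear form on $\Gc$, which is $\Q$-linear in $\ov L$. For dominant $\psi\colon X\dashrightarrow X$ lying over an endomorphism of $A$, we have
\begin{equation}\label{proj}
b_{\psi^*\ov L}(\psi^*D_1,\dots,\psi^*D_d)=\deg(\psi)\,b_{\ov L}(D_1,\dots,D_d).
\end{equation}
By \ref{C1}, the form is given by the usual numbers on divisors with an arithmetically integrable metric. Since $e_{0,r}$ is a projective space over $x_0$ with normal bundle $\OO(-1)$, the induction formula gives
\begin{equation}\label{value}
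b(\xi_1e_{0,r_1},\dots,\xi_de_{0,r_d})=
\begin{cases}(-1)^{d-1}\xi_1\cdots\xi_d\,h_{\ov L}(x_0)&\text{if }r_1=\dots=r_d,\\0&\text{otherwise}\end{cases}
\end{equation}
for rational $\xi_i$. By continuity of the usual numbers on the arithmetically nef cone, this holds for real $\xi_i$ as well.

By a \emph{tail} we mean a finite sum of series as in Lemma~\ref{series} with $a_0=0$. For $p,q\in K^\times$, put $s=1/q-1/p$ and consider the birational map
\[
\theta(x,z)=\Bigl(x,\frac z{1+sz/u(x)}\Bigr).
\]
For $n\ge1$, it fixes $(x_n,0)$ and has the identity as its differential there. So $\theta^*$ fixes every tail. On the blow-up of $(x_0,0)$, it acts on the coordinate $\zeta=z/u$ by $\zeta\mapsto\zeta/(1+s\zeta)$. Thus it is a local isomorphism at $p_{0,p}$ with $\theta^*e_{0,q}=e_{0,p}$. By \eqref{proj}, for real $\xi_i$ and tails $W_i$,
\begin{equation}\label{indep}
b(\xi_1e_{0,p},\dots,\xi_ke_{0,p},W_{k+1},\dots,W_d)\quad\text{does not depend on }p.
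\end{equation}
\end{art}

\begin{proof}[Proof of Theorem~\ref{C} for $d=2$]
The curve $C\colon y^2=x^3-x$ has four points over $\mathbb F_3$. So the square of its Frobenius is $[-3]$, and its $81$-power Frobenius is $[9]$. Let $A=C_K$ and let $x_0\in A(K)$ be the generic point of $C$, which is not torsion. Put $x_n=9^nx_0$, and let $v_n$ be the values of a non-zero invariant vector field defined over $\mathbb F_3$. For $u$, take a suitable multiple of $x-x(x_0)$. Let $\ov L$ be $\OO([x_0]-[0])$ with its canonical metric. Then $h_{\ov L}(x_0)\ne0$, since it is a non-zero multiple of the N\'eron--Tate height of $x_0$.

The relative $81$-power Frobenius $f$ of $X$ has degree $81^2$, and $f^*\ov L=9\ov L$. For $r=\pm1$, it pulls back local parameters at $p_{n+1,r}$ to the $81$st powers of local parameters at $p_{n,r}$. As $f$ is purely inseparable, we get $f^*e_{n+1,r}=81\,e_{n,r}$. Put
\[
Z_n=e_{n,1}-e_{n,-1},\qquad Z=\sum_{n\ge0}3^{-n}Z_n=Z_0+Z'.
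\]
Then $f^*Z'=27Z$, and \eqref{proj} reads $9\cdot27^2\,b(Z,Z)=81^2\,b(Z',Z')$. So $b(Z,Z)=b(Z',Z')$. But $b(Z_0,Z')=0$ by \eqref{indep}, and $b(Z_0,Z_0)=-2h_{\ov L}(x_0)\ne0$ by \eqref{value}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C} for $d=3$]
Let $C$ be an elliptic curve over $\Q$ with a non-torsion point $P\in C(\Q)$. Let $\ov L_C$ be $\OO([P]-[0])$ with its canonical metric, so that $\kappa\coloneqq h_{\ov L_C}(P)\ne0$. Put $\gamma=(1+\sqrt5)/2$ and $F=\Q(\gamma)\subset\R$. Multiplication by $\gamma^3$ is an automorphism $\alpha$ of $A=C\otimes_\Z\Z[\gamma]\cong C^2$. For $\eta\in\Z[\gamma]$, define $\lambda_\eta\colon A\to C$ by $Q\otimes a\mapsto\Tr(\eta a)Q$. Put $\ov L_\eta=\lambda_\eta^*\ov L_C$, and extend this $\Q$-linearly to $\eta\in F$. With $x_n=P\otimes\gamma^{3n}$, we have
\[
\alpha^*\ov L_\eta=\ov L_{\gamma^3\eta},\qquad h_{\ov L_\eta}(x_0)=\kappa\Tr(\eta).
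\]
The traces $\Tr(\gamma^{3n})=2,4,18,\dots$ increase strictly. So we can take $u=(x-x(2P))\circ\lambda_1$ in \ref{setup}, where $x$ is a Weierstrass coordinate. Choose $v_0$ with $du(v_0)=1$ and put $v_n=\alpha^n_*v_0$. Then $f=\alpha\times\mathrm{id}$ satisfies $f^*e_{n+1,r}=e_{n,r}$. For $\xi\in F$, put
\[
Z_n=e_{n,1}+e_{n,2}-2e_{n,3},\qquad Z(\xi)=\sum_{n\ge0}\xi\gamma^{-n}Z_n=\xi Z_0+Z'(\xi).
\]

\smallskip\noindent
Step 1: \emph{For $b=b_{\ov L_\eta}$, all terms which involve both some $\xi Z_0$ and some $Z'(\xi')$ vanish.}

\smallskip
The coefficients of $Z_0$ add up to $0$. So the terms with exactly one entry $\xi Z_0$ vanish by \eqref{indep}. For the others, fix $\xi_1,\xi_2,\xi_3\in F$, write $Z'=Z'(\xi_3)$ and put
\[
\beta(p,q)=b(\xi_1e_{0,p},\xi_2e_{0,q},Z')\qquad(p,q\in\Q_{>0}).
\]
It is enough to show that $\beta(p,q)+\beta(q,p)=0$ for all $p,q$.

Let $W_r=\sum_{n\ge1}\xi_3\gamma^{-n}e_{n,r}$. By \eqref{indep} and the automorphism $(x,z)\mapsto(x,rz)$,
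\[
b(\xi_1e_{0,p},\xi_2e_{0,p},W_r)=b(\xi_1e_{0,r},\xi_2e_{0,r},W_r)=b(\xi_1e_{0,1},\xi_2e_{0,1},W_1).
\]
As $Z'=W_1+W_2-2W_3$, we get $\beta(p,p)=0$. For $p\ne q$, consider the map of degree $2$ and its covering involution
\[
\psi(x,z)=\Bigl(x,z-\frac{z^2}{(p+q)u(x)}\Bigr),\qquad\iota(x,z)=\bigl(x,(p+q)u(x)-z\bigr).
\]
For $n\ge1$, the map $\psi$ fixes $(x_n,0)$ and has the identity as its differential there. Hence $\psi^*Z'=Z'+\iota^*Z'$. On the blow-up of $(x_0,0)$, it acts by $\zeta\mapsto\zeta-\zeta^2/(p+q)$. This map is \'etale at $p$ and $q$ and sends both to $r=pq/(p+q)$. So $\psi^*e_{0,r}=e_{0,p}+e_{0,q}$, and this divisor is invariant under $\iota$. Applying \eqref{proj} to $\psi$ and to $\iota$, we obtain
\[
2\beta(r,r)=2\bigl(\beta(p,p)+\beta(p,q)+\beta(q,p)+\beta(q,q)\bigr).
\]
This proves Step 1.

\smallskip\noindent
Step 2: \emph{The contradiction.}

\smallskip
Define a $\Q$-multilinear map $\Lambda\colon F^4\to\R$ by
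\[
\Lambda(\xi_1,\xi_2,\xi_3,\eta)=b_{\ov L_\eta}\bigl(Z(\xi_1),Z(\xi_2),Z(\xi_3)\bigr).
\]
We have $f^*Z'(\xi)=Z(\xi/\gamma)$ and $1^3+1^3+(-2)^3=-6$. So Step 1, \eqref{proj} and \eqref{value} give
\[
\Lambda(\xi_1,\xi_2,\xi_3,\eta)-\Lambda(\xi_1/\gamma,\xi_2/\gamma,\xi_3/\gamma,\gamma^3\eta)=-6\kappa\,\xi_1\xi_2\xi_3\Tr(\eta).
\]
The $16$ maps $\sigma_1(\xi_1)\sigma_2(\xi_2)\sigma_3(\xi_3)\sigma_4(\eta)$, with $\sigma_i$ real embeddings of $F$, form an $\R$-basis of the $\Q$-multilinear maps $F^4\to\R$. We compare the coefficients of $\xi_1\xi_2\xi_3\eta$. On the left, the coefficient is $0$, since $\gamma^{-3}\gamma^3=1$. On the right, it is $-6\kappa\ne0$.
\end{proof}

\end{document}
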